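\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[square]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\oracle}[2]{\mathcal{A}^{#1}_{\mathrm{#2}}}

\title{A Short Proof of the Multiobjective Guarantee\\
for Group-Fair Influence Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A fair campaign on a social network must reach every group in the population.
Tsang, Wilder, Rice, Tambe and Zick reduced this goal to maximizing $m$ monotone
submodular functions simultaneously with $k$ items. They showed that a ratio
approaching $1-1/e$ is attainable with a number of stochastic gradient queries
logarithmic in the size of the network. Their proof, like a later one of Spaeh and
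Miyauchi, sets aside large items, solves fractional problems, and controls a random
rounding. We give an elementary proof that needs none of these steps. The algorithm
is a weighted greedy rule, and the analysis follows a single product of $m$ slacks.
The same argument uses fewer queries, covers every $m=o(k)$, and gives a
deterministic algorithm when the functions can be evaluated exactly.
\end{abstract}

\section{Introduction}

Suppose that a health agency can train $k$ members of a community and relies on
them to pass its message along. The expected number of people reached is a monotone
submodular function of the chosen set \citep{kkt}, so the greedy algorithm comes
within a factor $1-1/e$ of the best choice \citep{nwf}. A large audience may
nonetheless leave out a small group entirely. \citet{tsang} therefore give each of
$m$ groups its own objective and its own target. Their main theorem says that when
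$k$ is large relative to $m$, one can efficiently secure nearly a $1-1/e$ fraction
of all the targets at once.

For one objective, the greedy guarantee takes a few lines to prove. For many
objectives, the existing proofs have several stages. They first satisfy each
objective in expectation, and then show that a random set is close to its
expectation for every objective. This fails when single items are very valuable, so
such items need a stage of their own. The purpose of this paper is to bring the
multiobjective proof close to the single-objective one.

\paragraph{Our Contributions:}
Our \emph{first contribution} is a short proof of the theorem of Tsang et al., in
their oracle model and within their running time. Each objective has a positive
\emph{slack}. The algorithm either adds a greedy item, which multiplies the product
of the slacks by at least $1+\epsilon$ unless it completes an objective, or tightens
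a common progress requirement, which divides that product by at most $1+\epsilon$.
The product is bounded above, so nearly every item is matched by a tightening, and
about $k$ tightenings give the ratio $1-1/e$. The only outside result we use is
Hoeffding's inequality, to average noisy oracle answers.

Our \emph{second contribution} is the stronger guarantee that this proof yields. The
loss term $m/(k\epsilon^3)$ becomes $O(m\log(1/\epsilon)/(k\epsilon))$ for small
$\epsilon$, and no condition ties $\epsilon$ to $m$. The ratio therefore tends to
$1-1/e$ for every $m=o(k)$. With exact function values, the algorithm is
deterministic and makes $O(nmk)$ evaluations on a ground set of $n$ items. To our
knowledge, earlier polynomial-time algorithms with this limiting ratio and growing
$m$ are randomized and require at least $m\log m=o(k)$.

\paragraph{Related Work:}
\citet{krause} showed that the problem is inapproximable once $m$ is as large as
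$k$, and gave a bicriteria algorithm that stops rewarding an objective when it
reaches its target; we use this device too. \citet{cvz} obtained the ratio
$1-1/e-\epsilon$ for constant $m$ by continuous greedy and swap rounding.
\citet{udwani} extended this to $m=o(k/\log^3k)$, and also gave a deterministic
algorithm with running time $kn^{m/\epsilon^4}$. \citet{tsang} sped up the
continuous stage by nesting stochastic mirror descent inside a Frank--Wolfe method.
The simplest earlier proof that we know is due to \citet{spaeh}, who avoid the
multilinear extension by sampling each item from the solution of a linear program.
Appendix~\ref{app:compare} compares these proofs with ours.

Our potential function is adapted from convex optimization. \citet{gkpv} solve
fractional max-min problems with a logarithmic potential, in which the weight of a
constraint is inversely proportional to its slack. Their iteration count does not
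depend on the magnitudes of the functions, and this is the property that lets us
ignore item sizes. Alternating greedy additions with the movement of a barrier
recalls \citet{bss}. For a single submodular objective under packing constraints,
\citet{azar} guide a greedy algorithm by multiplicative weights, and \citet{bkkv}
use a barrier function. What we add is the observation that a logarithmic barrier
on the \emph{objectives} combines directly with the greedy inequality of
\citet{nwf}, so that there is never a fractional solution to round.

\section{Model}

Let $V$ be a set of $n$ items and let $k\le n$ be the budget. The objectives
$f_1,\dots,f_m:2^V\to\mathbb{R}_{\ge0}$ are normalized as usual, so that
$f_i(\emptyset)=0$. They are monotone and submodular: the marginal gain
$f_i(j\mid S)=f_i(S\cup\{j\})-f_i(S)$ is nonnegative and does not increase as $S$
grows. We write $b=\max_{i,j}f_i(\{j\})$. In fair influence maximization, the items
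are possible seeds and $f_i(S)$ is the expected number, or fraction, of members of
group $i$ that $S$ reaches.

\paragraph{Targets:}
We are given targets $W_1,\dots,W_m\ge0$. They are \textbf{feasible} if some $S^*$
with $|S^*|\le k$ has $f_i(S^*)\ge W_i$ for all $i$. In that case, adding the items
of $S^*$ to any set $S$ one at a time shows that
\begin{equation}\label{eq:greedy}
\sum_{j\in S^*\setminus S}f_i(j\mid S)\;\ge\;f_i(S\cup S^*)-f_i(S)\;\ge\;W_i-f_i(S).
\end{equation}
This is our only use of submodularity. Taking $S=\emptyset$ gives $W_i\le kb$.

\paragraph{Oracles:}
Tsang et al.\ assume unbiased estimates, bounded by $c$ in absolute value, of the
partial derivatives of the multilinear extensions of the $f_i$. We query them only
at the indicator vector of a set $S$, where the derivative for objective $i$ in a
coordinate $j\notin S$ is just $f_i(j\mid S)$. So for our purposes the two
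\textbf{gradient oracles} are as follows, with fresh randomness in each call.
\begin{itemize}
\item $\oracle{i}{grad}(S)$ returns a vector in $[-c,c]^n$ whose entry $j$ has mean
$f_i(j\mid S)$, for each $j\notin S$.
\item $\oracle{j}{item}(S)$, for $j\notin S$, returns a vector in $[-c,c]^m$ whose
entry $i$ has mean $f_i(j\mid S)$.
\end{itemize}
In particular $c\ge b$. Arithmetic operations have unit cost. Time linear in the
length of an oracle's answer is charged to that call, and everything else is
\textbf{additional work}. The bound of Tsang et al.\ needs the same convention,
since their mirror descent processes every answer in full.

\section{Optimization}

Fix $\epsilon\in(0,1)$ and define
\[
L=1+\log_{1+\epsilon}\frac1{\epsilon^2},\qquad
\alpha=(1-\epsilon)\Bigl(1-\frac{Lm}{k}\Bigr)\Bigl(1-\frac1e\Bigr).
\]
The approximation ratio will be $\alpha$. If $k\le Lm$ there is nothing to prove, so
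assume $k>Lm$ and set
\[
t=\frac{1-Lm/k}{1+\epsilon}\in(0,1),\qquad \beta=1-e^{-t},\qquad
\gamma=\frac1{(1+\epsilon)k}.
\]
The algorithm tolerates an error $\sigma\ge0$ in each marginal gain, at an additive
cost of $5k\sigma$; on a first reading one may take $\sigma=0$. An objective with
$W_i\le5k\sigma$ then needs no attention. We drop such objectives before computing
the parameters, which can only increase $\alpha$, and return the empty set if none
remain. Hence every reduced target $U_i=W_i-4k\sigma$ is positive.

\begin{algorithm}[ht]
\caption{Barrier Greedy$(k,\{W_i\},\epsilon,\sigma)$}\label{alg}
\begin{algorithmic}[1]
\State $S\gets\emptyset$;\quad $z\gets1$;\quad
       $r_i\gets(1-\epsilon^2\beta)U_i$ for all $i$
\While{$|S|<k$ and $I=\{i:r_i>(1-\beta)U_i\}$ is nonempty}
  \State $w_i\gets z/(U_i-zr_i)$ for $i\in I$
  \If{$\sum_{i\in I}w_ir_i<\epsilon k$}
    \State $z\gets(1+\gamma)z$ \Comment{tightening step}
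  \Else
    \State $(j,d)\gets\textsc{BestItem}(S,\,w/\|w\|_1)$ \Comment{greedy step}
    \State $S\gets S\cup\{j\}$;\quad $r\gets r-d$
  \EndIf
\EndWhile
\State \Return $S$
\Function{BestItem}{$S,y$}
  \State compute an estimate $\hat g_j$ of
         $g_j=\sum_{i\in I}y_if_i(j\mid S)$ for each $j\notin S$
  \State choose $j\notin S$ maximizing $\hat g_j$
  \State compute an estimate $d_i\ge0$ of $f_i(j\mid S)$ for each $i$
  \State \Return $(j,d)$
\EndFunction
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg} keeps a \emph{residual} $r_i$, the distance from objective $i$
to its reduced target after a small head start. The objective is \emph{active} while
$i\in I$, and \emph{finished} afterwards. The number $z$ records the progress common
to all active objectives: the \emph{slack} $s_i=U_i-zr_i$ stays positive, which means
$r_i<U_i/z$. An objective with little slack receives a large weight. If the weighted
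sum of residuals is small, there is room to increase $z$. If it is large, then
\eqref{eq:greedy} supplies an item with a large weighted gain.

Valuable items cause no difficulty here. As long as objective $i$ stays active, a
gain $d_i$ multiplies its slack by exactly $1+w_id_i$, and the inequality
$\prod_i(1+x_i)\ge1+\sum_ix_i$ holds for nonnegative $x_i$ of any size. This leads to
our main result, which is proved in Appendix~\ref{app:analysis}.

\begin{theorem}\label{thm:main}
Let $\epsilon,\delta\in(0,1)$ and let the targets be feasible. With the gradient
oracles, Algorithm~\ref{alg} returns a set $S$ of at most $k$ items such that, with
probability at least $1-\delta$,
\[
f_i(S)\ge(1-\epsilon)\Bigl(1-\frac{Lm}{k}\Bigr)\Bigl(1-\frac1e\Bigr)W_i-\epsilon
\qquad\text{for all } i.
\]
It uses no value oracle,
$O\bigl(\frac{k^3c^2}{\epsilon^2}\log\frac n\delta\bigr)$ gradient oracle calls, and
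$O(mk)$ additional work. If exact values of the $f_i$ are available instead, it is
deterministic, makes $O(nmk)$ evaluations, and achieves $f_i(S)\ge\alpha W_i$ for
all $i$.
\end{theorem}

Theorem 3.2 of \citet{tsang} follows by comparing parameters
(Appendix~\ref{app:compare}).

\begin{corollary}\label{cor:tsang}
Let $\epsilon,\delta\in(0,1)$, and let $\epsilon'\ge0$ satisfy
$(1+\epsilon')\epsilon(2-\epsilon)\le1$. For feasible targets, with probability at
least $1-\delta$ the output of Algorithm~\ref{alg} satisfies
\[
f_i(S)\ge(1-\epsilon)\Bigl(1-\frac{m}{k(1+\epsilon')\epsilon^3}\Bigr)
\Bigl(1-\frac1e\Bigr)W_i-\epsilon\qquad\text{for all } i.
\]
The ratio can be made to tend to $1-1/e$ whenever $m=o(k)$. The algorithm uses no
value oracle,
$O\bigl(\frac{bk^4c^2}{\epsilon^5}\log(n+\frac{bk}{\delta\epsilon})\bigr)$ gradient
oracle calls, and $O\bigl(\frac{mk^2b}{\epsilon}\bigr)$ additional work after reading
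the targets.
\end{corollary}

Two details of the original statement need comment. First, $\epsilon'$ is there the
error of a value oracle, and no range is given for $\epsilon$ or $\epsilon'$. Our
condition admits every $\epsilon\in(0,1)$ when $\epsilon'=0$, and every
$\epsilon'\le1$ when $\epsilon\le1/4$. This includes the range of the original
proof, whose rounding step requires $\epsilon\le1/(10\ln m)$ for $m\ge2$
\citep{udwani,spaeh}. For other pairs we prove the bound without the factor
$1+\epsilon'$. Some restriction is necessary, because the printed bound improves as
the oracle gets worse and would eventually solve an NP-hard problem. Second, the
original asymptotic condition is printed as $m=o(k\log^3k)$, a misprint for Udwani's
$m=o(k/\log^3k)$. Appendix~\ref{app:compare} justifies both remarks.

\section{Conclusions}

The guarantee behind group-fair influence maximization follows from the classical
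greedy inequality once each group is weighted by the inverse of its slack. The
resulting algorithm works with a single set throughout, and uses randomness only to
estimate marginal gains. As $m/k\to0$, choosing $\epsilon=\sqrt{(m/k)\ln(k/m)}$ in
Theorem~\ref{thm:main} gives the ratio $1-1/e-O(\epsilon)$. We do not know whether
this rate of convergence is the best possible.

\appendix

\section{Analysis of the barrier greedy algorithm}\label{app:analysis}

Residuals never increase, so a finished objective stays finished. An active
objective has $r_i>(1-\beta)U_i>0$, and $z\ge1$, so its slack $s_i=U_i-zr_i$ is less
than $\beta U_i$. For a finished objective we define $s_i=\beta U_i$. The potential
is
\[
P=\prod_{i=1}^m\frac{s_i}{\epsilon^2\beta U_i}.
\]
At the start, every objective is active with $s_i=\epsilon^2\beta U_i$, so $P=1$.
We treat the two kinds of steps in turn.

\begin{lemma}\label{lem:tighten}
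In every run, all slacks stay positive, each tightening step divides $P$ by at most
$1+\epsilon$, and there are fewer than $k-Lm+1$ tightening steps.
\end{lemma}

\begin{proof}
The slacks start positive, and a greedy step decreases none of them. A tightening
step replaces each active slack by $s_i-\gamma zr_i=s_i(1-\gamma w_ir_i)$. By
induction the numbers $\gamma w_ir_i$ are positive, and by the test in line~4 their
sum is less than $\gamma\epsilon k=\epsilon/(1+\epsilon)<1$. So the slacks remain
positive, and $P$ is multiplied by
\[
\prod_{i\in I}(1-\gamma w_ir_i)\;\ge\;1-\sum_{i\in I}\gamma w_ir_i
\;\ge\;\frac1{1+\epsilon}.
\]
Tightening does not change $I$. Thus just after the $N$th tightening step some $i$
is active, and $U_i>zr_i>(1+\gamma)^Ne^{-t}U_i$. Since
$\ln(1+\gamma)\ge\gamma/(1+\gamma)$, this gives $N<t/\gamma+t<k-Lm+1$.
\end{proof}

In particular, the weights are well defined and the algorithm stops within $2k$
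iterations. Also, $0<s_i\le\beta U_i$ implies that at all times
\begin{equation}\label{eq:cap}
P\le\epsilon^{-2m}=(1+\epsilon)^{(L-1)m}.
\end{equation}

Call a run \emph{accurate} if every estimate $\hat g_j$ and $d_i$ is within $\sigma$
of the quantity it estimates. Let $a_i=(1-\epsilon^2\beta)U_i-r_i$ be the sum of the
estimates $d_i$ subtracted so far. The true marginal gains sum to $f_i(S)$, so in an
accurate run
\begin{equation}\label{eq:ledger}
|f_i(S)-a_i|\le k\sigma.
\end{equation}

\begin{lemma}\label{lem:item}
In an accurate run with feasible targets, every greedy step has
$\sum_{i\in I}w_id_i\ge\epsilon$.
\end{lemma}

\begin{proof}
Let $y=w/\|w\|_1$, and take inner products over $I$. By \eqref{eq:ledger},
\[
W_i-f_i(S)\ge U_i-a_i+3k\sigma\ge r_i+3k\sigma.
\]
Averaging \eqref{eq:greedy} with weights $y$ therefore gives
$\sum_{j\in S^*\setminus S}g_j\ge y\cdot r+3k\sigma>0$. The sum has at most $k$
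terms, so some $j^*\notin S$ has $g_{j^*}\ge y\cdot r/k+3\sigma$. For the chosen
item $j$,
\[
y\cdot d\;\ge\;g_j-\sigma\;\ge\;\hat g_j-2\sigma\;\ge\;\hat g_{j^*}-2\sigma
\;\ge\;g_{j^*}-3\sigma\;\ge\;\frac{y\cdot r}{k}.
\]
Multiplying by $\|w\|_1$ gives $w\cdot d\ge w\cdot r/k$, which is at least
$\epsilon$ because the test in line~4 failed.
\end{proof}

\begin{theorem}\label{thm:accurate}
An accurate run with feasible targets returns a set $S$ with
$f_i(S)\ge\alpha W_i-5k\sigma$ for all $i$.
\end{theorem}

\begin{proof}
No greedy step decreases $P$. A greedy step that finishes no objective replaces each
active slack by $s_i+zd_i=s_i(1+w_id_i)$. By Lemma~\ref{lem:item}, it multiplies $P$
by
\[
\prod_{i\in I}(1+w_id_i)\;\ge\;1+\sum_{i\in I}w_id_i\;\ge\;1+\epsilon.
\]
Suppose that some objective is still active at the end. Then there were $k$ greedy
steps, and at most $m-1$ of them finished an objective. Together with
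Lemma~\ref{lem:tighten}, this gives
\[
P>(1+\epsilon)^{(k-m+1)-(k-Lm+1)}=(1+\epsilon)^{(L-1)m},
\]
contradicting \eqref{eq:cap}.

So every objective ends with $r_i\le(1-\beta)U_i$, that is,
$a_i\ge(1-\epsilon^2)\beta U_i$. Concavity of $1-e^{-t}$ on $[0,1]$ gives
$\beta\ge(1-1/e)t$, and hence $(1-\epsilon^2)\beta\ge\alpha$. By \eqref{eq:ledger},
$f_i(S)\ge\alpha U_i-k\sigma\ge\alpha W_i-5k\sigma$.
\end{proof}

It remains to supply the estimates.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
With exact values, take $\sigma=0$. Each of the at most $k$ greedy steps uses $O(nm)$
evaluations, and Theorem~\ref{thm:accurate} applies.

With the gradient oracles, take
\[
\sigma=\frac{\epsilon}{5k},\qquad
R=\Bigl\lceil\frac{2c^2}{\sigma^2}\ln\frac{2k(n+m)}{\delta}\Bigr\rceil .
\]
Let $\hat g$ be the average of $R$ answers $\oracle{i}{grad}(S)$, drawing a new
$i\sim y$ for each. After choosing $j$, let $d$ be the average of $R$ answers
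$\oracle{j}{item}(S)$, with negative entries replaced by zero. The true gains are
nonnegative, so this replacement cannot increase the error.

Conditioned on the history before its samples are drawn, each average is a mean of
$R$ independent variables in $[-c,c]$ with the correct expectation. Hoeffding's
inequality \citep{hoeffding} states that such a mean differs from its expectation by
more than $\sigma$ with probability at most $2\exp(-R\sigma^2/(2c^2))$. This is at
most $\delta/(k(n+m))$, and there are at most $k(n+m)$ estimates. So the run is
accurate with probability at least $1-\delta$, and Theorem~\ref{thm:accurate} gives
the guarantee.

The number of oracle calls is at most $2kR$. We have $m<k\le n$, and
$kc\ge kb\ge W_i>\epsilon$ for any objective that was not dropped. Hence
$2kR=O(k^3c^2\epsilon^{-2}\log(n/\delta))$. Drawing the indices, summing the answers
and finding the maximum take time linear in the total length of the answers. The rest
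is $O(m)$ work in each of at most $2k$ iterations.
\end{proof}

\section{Comparison with previous work}\label{app:compare}

\begin{proof}[Proof of Corollary~\ref{cor:tsang}]
The inequalities $\ln(1/\epsilon)\le(1-\epsilon)/\epsilon$ and
$\ln(1+\epsilon)\ge2\epsilon/(2+\epsilon)$ give
\[
L\le1+\frac{(1-\epsilon)(2+\epsilon)}{\epsilon^2}=\frac{2-\epsilon}{\epsilon^2}
\le\frac1{(1+\epsilon')\epsilon^3},
\]
so Theorem~\ref{thm:main} implies the stated ratio. If $m=o(k)$, this ratio tends to
$1-1/e$ for $\epsilon=(m/k)^{1/4}$.

If every objective is dropped, the algorithm stops after reading the targets.
Otherwise $bk/\epsilon>1$, and therefore
\[
\frac{k^3c^2}{\epsilon^2}\le\frac{bk^4c^2}{\epsilon^5},\qquad
\log\frac n\delta\le2\log\Bigl(n+\frac{bk}{\delta\epsilon}\Bigr),\qquad
mk\le\frac{mk^2b}{\epsilon}.\qedhere
\]
\end{proof}

\paragraph{Running time:}
Tsang et al.\ allow the number of gradient calls in Corollary~\ref{cor:tsang},
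together with $O(nm)$ value calls of accuracy $\epsilon'$,
$O(\frac{mbk^2}{\epsilon}\log\frac1\delta)$ value calls of accuracy $\epsilon$, and
$O(\frac{nk^2b^2}{\epsilon^2}+\frac{mk^2b}{\epsilon}+\frac{k^3b^2}{\epsilon^2})$
additional work. Algorithm~\ref{alg} meets each of these bounds separately.

\paragraph{Range of parameters:}
Unless $\mathrm{NP}=\mathrm{RP}$, the bound in Corollary~\ref{cor:tsang} cannot hold
for constants with $(1+\epsilon')\epsilon^3>1$. To see this, we use the Hitting Set
reduction of \citet{krause}. Given sets $T_1,\dots,T_m$ and a budget $k$, let
$f_i(S)=M$ if $S$ meets $T_i$ and $f_i(S)=0$ otherwise, and put $W_i=M$. Adding
singleton sets on new items, with one more unit of budget for each, preserves the
answer and brings $m/k$ as close to $1$ as we like. The claimed ratio is then at
least a positive constant. For a large constant $M$, the guarantee forces
$f_i(S)>0$ for all $i$, so the algorithm would find a hitting set of size at most
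$k$ whenever one exists, with probability at least $1-\delta$. The same instances
have $m=o(k\log^3k)$, which is why that condition cannot be read literally.

\paragraph{Structure of the proofs:}
The proof of Tsang et al.\ removes large items and shows that scaled targets remain
fractionally feasible with the smaller budget. It then combines a convergence
theorem for stochastic saddle-point mirror descent, a Frank--Wolfe analysis based on
smoothness of the multilinear extension, an approximate Carath\'eodory theorem, and
a tail bound for swap rounding.

\citet{spaeh} treat the max-min version with exact values and do not need targets as
input. They also remove large items, and prove a separate lemma on how the optimum
changes with the budget. They then solve a linear program for each item selected,
apply a martingale tail bound to each objective, and repeat the procedure to raise
the success probability. They obtain the ratio $1-1/e-\epsilon$ when
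$k\ge108\,m\log m/\epsilon^3$.

With exact values, our proof consists of \eqref{eq:greedy}, the inequalities
$\prod_i(1\pm x_i)\ge1\pm\sum_ix_i$, and a count of steps. It reaches the ratio
$1-1/e-\epsilon$ once $k\ge Lm/\epsilon$ with the internal precision set to half the
desired error, a budget of order $m\log(1/\epsilon)/\epsilon^2$. The earlier
conditions contain a factor $\log m$ because of a union bound over the objectives in
the rounding step, and that factor disappears along with the rounding.

\end{document}
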